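\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma}

\title{Hyperbolicity of C(4)--T(4) cyclically presented groups\\ with positive length four relators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which of the cyclically presented groups $G_n(x_0x_jx_kx_l)$ are hyperbolic, provided that $j$, $k-j$, $l-k$, $-l$ are distinct modulo $n$. This is the C(4)--T(4) small cancellation case. The non-hyperbolic examples form three infinite families, together with a sporadic configuration represented by $G_5(x_0x_1x_0x_2)$, and all of them contain $\Z^2$.
\end{abstract}

\noindent\textbf{MSC:} 20F05; 20F06; 20F67.

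\noindent\textbf{Keywords:} hyperbolic group; cyclically presented group; square complex; flat plane.

\section{Introduction}

We study the hyperbolicity of the \emph{cyclically presented groups}
\[G_n(x_0x_jx_kx_l)=\langle x_0,\ldots,x_{n-1}\mid x_ix_{i+j}x_{i+k}x_{i+l}\ (0\le i<n)\rangle\]
(subscripts mod $n$). Their finiteness and asphericity were investigated by Bogley and Parker \cite{BP}, and the Tits alternative by Isherwood and Williams \cite{IW}. For positive relators of length three, the hyperbolic groups were classified by Chinyere and Williams \cite{CW6} in the small cancellation case, and the classification was completed by Chinyere, Edjvet and Williams \cite{CEW}. Non-positive relators of length three are treated in \cite{CW5}. Here we settle the small cancellation case for positive relators of length four.

Define elements of $\Z_n$ by
\[v_0=j,\qquad v_1=k-j,\qquad v_2=l-k,\qquad v_3=-l,\]
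where subscripts of $v$ are read mod $4$. If the $v_p$ are distinct, then the star graph of the presentation is simple and bipartite, so the presentation satisfies C(4)--T(4) (compare \cite{IW}). Conversely, suppose that no relator is a proper power or a cyclic permutation of another. Then a coincidence among the $v_p$ produces a piece of length two, and C(4) fails. The condition C(4)--T(4) gives non-positive curvature, but does not by itself decide hyperbolicity.

Consider the following conditions in $\Z_n$:
\begin{itemize}
\item[(A)] $v_0+v_2=v_1+v_3$;
\item[(B)] $2v_0=2v_2$ and $2v_1=2v_3$;
\item[(C)] $2v_0=2v_2=v_1+v_3$, or $2v_1=2v_3=v_0+v_2$;
\item[(D)] some cyclic permutation of $(v_0,v_1,v_2,v_3)$ is $(f,f+d,f+4d,f+2d)$, where $f,d\in\Z_n$ and $d$ has order $5$.
\end{itemize}

\begin{maintheorem}\label{thm:main}
Let $G=G_n(x_0x_jx_kx_l)$, where $v_0,v_1,v_2,v_3$ are distinct. If one of \textup{(A)--(D)} holds, then $G$ contains a free abelian subgroup of rank $2$. Otherwise $G$ is non-elementary hyperbolic.
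\end{maintheorem}

In particular, such a group is hyperbolic if and only if it does not contain $\Z^2$. If $\delta=\gcd(n,j,k,l)$, then $G$ is the free product of $\delta$ copies of $G_{n/\delta}(x_0x_{j/\delta}x_{k/\delta}x_{l/\delta})$, so nothing is lost by assuming $\delta=1$. For odd $n$ the criterion then takes the following form.

\begin{maincorollary}\label{cor:odd}
Suppose also that $n$ is odd and $\gcd(n,j,k,l)=1$. Then $G$ fails to be hyperbolic if and only if either $k\equiv j+l\bmod n$, or $n=5$ and some cyclic permutation of $(v_0,v_1,v_2,v_3)$ is $(d,-d,2d,-2d)$ with $d\ne0$. In the latter case $G\cong G_5(x_0x_1x_0x_2)$.
\end{maincorollary}

Let $w$ be any positive word whose cyclically consecutive subscripts have distinct differences mod $n$. If $w$ has length at least five, then its cyclic presentation satisfies C(5)--T(4), so $G_n(w)$ is hyperbolic. If $w$ has length at most two, then $G_n(w)$ is a free product of cyclic groups. Length three is covered by \cite{CEW}. Theorem~\ref{thm:main} therefore supplies the one missing length for this class of words. Words of length four with a repeated difference are not treated here.

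The proof translates flat planes into colourings of the square grid. For the general connection between flats in square complexes and deterministic tilings, see Kari and Papasoglu \cite{KP}.

\section{The proofs of the main results}

Let $S(a,b)=[a,a+1]\times[b,b+1]$ for $(a,b)\in\Z^2$. Orient the edges of the grid so that the boundary of $S(a,b)$ runs anticlockwise if $a+b$ is even, and clockwise if $a+b$ is odd. Around each vertex the edges are then alternately incoming and outgoing. Define $\tau:\Z^2\to\Z_4$ by
\[\tau(a,b)=0,1,2,3\quad\text{according as}\quad(a,b)\equiv(0,0),(1,0),(1,1),(0,1)\bmod 2.\]
Thus $\tau$ increases by $1$ along every oriented edge.

A \emph{colouring} is a function $\phi:\Z^2\to\Z_4$, where $\phi(a,b)$ is the colour of $S(a,b)$. The corner of $S(a,b)$ at a vertex $z$ is given the \emph{type} $\phi(a,b)+\tau(z)$. We call $\phi$ \emph{admissible} if squares sharing an edge have different colours and, at every vertex, the types $p,q,r,s$ of the four corners, in cyclic order, satisfy
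\begin{equation}\label{eq:vertex}
v_p+v_r=v_q+v_s.
\end{equation}
We call $\phi$ \emph{periodic} if it is invariant under a finite index subgroup of $\Z^2$.

Let $K$ be the presentation complex of $G$, with each $2$-cell a unit square. We give type $p$ to a corner of $K$ with incoming edge $x_i$ and outgoing edge $x_{i+v_p}$. The link of the vertex of $K$ is a simple bipartite graph, with one edge of each type at each of its vertices. Hence the universal cover $X$ of $K$ is CAT(0) \cite[II.4.1, II.5.2]{BH}.

\begin{lemma}\label{lem:flat}
If there is no admissible colouring, then $G$ is hyperbolic. If there is a periodic admissible colouring, then $G$ contains $\Z^2$.
\end{lemma}

\begin{proof}
The Flat Plane Theorem \cite[III.H.1.5]{BH} says that a proper cocompact CAT(0) space is hyperbolic unless it contains an isometrically embedded Euclidean plane. Suppose that $X$ contains such a plane. By invariance of domain, the plane contains every open square that it meets, and these open squares are dense in it. It is therefore a subcomplex isomorphic to the square grid. Since the relators are positive, we can choose the isomorphism to respect the orientations of the edges.

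Along the boundary of a square, both $\tau$ and the corner type inherited from $K$ increase by $1$ at each step. Their difference is thus constant on each square, and defines a colouring $\phi$. Adjacent corners at a vertex are distinct edges of the link with a common endpoint, so they have different types. Hence adjacent squares have different colours.

Let the types at a vertex be $p,q,r,s$, where the first two corners share an incoming edge $x_i$ and the last two share an incoming edge $x_{i'}$. The outgoing edges give $i+v_q=i'+v_r$ and $i+v_p=i'+v_s$. This yields \eqref{eq:vertex}, so $\phi$ is admissible.

Now let $\phi$ be admissible and periodic. We assign subscripts in $\Z_n$ to the edges of the grid so that, at each corner of type $p$, the outgoing subscript exceeds the incoming one by $v_p$. The total change around a square is $v_0+v_1+v_2+v_3=0$, and the total change around a vertex is $0$ by \eqref{eq:vertex}. As the plane is simply connected, such an assignment exists, and it is unique up to an additive constant.

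The assignment defines a cellular map $\mathbb{R}^2\to K$. The link of each vertex is sent to a closed path of length four without backtracking, in a graph of girth at least four. Such a path is isometrically embedded, so the map is a local isometry.

Choose a finite index subgroup $\Lambda\le2\Z^2$ preserving $\phi$. Each element of $\Lambda$ changes all subscripts by a constant, so $n\Lambda$ preserves them. We obtain a local isometry from the torus $\mathbb{R}^2/n\Lambda$ to the non-positively curved complex $K$. It is injective on fundamental groups by \cite[II.4.14]{BH}.
\end{proof}

It remains to decide when an admissible colouring exists. The answer is the following lemma, which is proved in Section~\ref{sec:main}.

\begin{mainlemma}
Let $v_0,v_1,v_2,v_3$ be distinct elements of $\Z_n$. If one of \textup{(A)--(D)} holds, then there is a periodic admissible colouring. If none holds, then there is no admissible colouring.
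\end{mainlemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:flat} and Main Lemma, we need only show that $G$ is not virtually cyclic. The finite complex $K$ is aspherical, so $G$ is torsion-free and $\chi(G)=1-n+n=1$. In particular $G\not\cong\Z$. Also $G$ is non-trivial, since sending every $x_i$ to $1$ defines a homomorphism onto $\Z_4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Conditions (B) and (C) require an element of order two in $\Z_n$, so they fail. Condition (A) reads $2(j+l-k)=0$, which is equivalent to $k=j+l$.

Suppose that (D) holds. Since the $v_p$ sum to zero, $4f+2d=0$. As $4$ is invertible mod $n$ and $5d=0$, this gives $f=2d$. The $v_p$ generate $\Z_n$, so $n=5$, and the quadruple is a cyclic permutation of $(d,-d,2d,-2d)$. Conversely, every such quadruple satisfies (D). Multiplying all subscripts by $d^{-1}$ gives the stated isomorphism.
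\end{proof}

\section{The proof of Main Lemma}\label{sec:main}

Write $v=(v_0,v_1,v_2,v_3)$. In this section its entries need not sum to zero. The existence of an admissible colouring, or of a periodic one, is unaffected by the following operations:
\begin{itemize}
\item adding a constant to all the $v_p$;
\item permuting them cyclically (add a constant to $\phi$);
\item replacing $v_p$ by $v_{-p}$ (replace $\phi(a,b)$ by $-\phi(b,a)$).
\end{itemize}
These operations also preserve each of (A)--(D). For (D) and the third operation, note that
\[(1,0,2,4)\equiv(1,1,1,1)-(0,1,4,2)\bmod5.\]

A vertex whose corners have types $p,q,r,s$ in cyclic order is said to have \emph{label} $[pr|qs]$. The order within each pair, and the order of the two pairs, are immaterial. In an admissible colouring the two pairs have no entry in common.

\subsection{Periodic colourings}

If (A) holds, take $\phi=\tau$. Every vertex has label $[02|13]$.

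If (B) holds, take $\phi(a,b)=2(a+b)$. Every vertex has label $[00|22]$ or $[11|33]$.

If (C) holds, we may assume that $2v_0=2v_2=v_1+v_3$. Take $\phi(a,b)=a-b$. Since $\tau(a,b)\equiv a+b\bmod2$, every vertex has label $[00|13]$ or $[22|13]$.

If (D) holds, we may assume that $v=(0,d,4d,2d)$. Then \eqref{eq:vertex} holds for the labels
\begin{equation}\label{eq:five}
[01|23],\quad[00|12],\quad[11|03],\quad[22|13],\quad[33|02].
\end{equation}
Define $\phi$ by the following table and the rules $\phi(a+12,b)=\phi(a+6,b+6)=\phi(a,b)$.
\[
\begin{array}{c|cccccccccccc}
b\backslash a&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
0&0&1&3&1&0&2&3&1&2&3&0&1\\
1&3&0&2&3&2&3&0&2&0&2&3&0\\
2&1&3&1&2&1&2&3&0&1&3&0&2\\
3&3&2&0&1&3&0&1&2&3&2&3&1\\
4&1&0&1&2&0&2&0&1&2&1&2&0\\
5&0&3&0&1&2&3&1&2&0&3&1&3\\
6&3&1&2&3&0&1&0&1&3&1&0&2
\end{array}
\]
Row $6$ is row $0$ shifted by six places, so the definition is consistent.

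The label of the vertex $(a,b)$ is found by adding $\tau(a,b)$ to the two diagonals of the block in columns $a-1,a$ and rows $b-1,b$. For example, at $(2,1)$ the diagonals are $1,2$ and $3,0$. Here $\tau=3$, so the label is $[01|23]$. Inspection of the $72$ blocks with $a\in\Z_{12}$ and $1\le b\le6$ shows that every label is in \eqref{eq:five}. Hence $\phi$ is admissible.

This proves the first assertion of Main Lemma. From now on we suppose, for a contradiction, that none of (A)--(D) holds and that $\phi$ is an admissible colouring.

\subsection{Labels that must occur}

We use repeatedly the fact that $\Z_n$ has at most one element of order two. It implies that (B) is equivalent to the pair of equations
\begin{equation}\label{eq:B}
v_0+v_1=v_2+v_3,\qquad v_1+v_2=v_3+v_0.
\end{equation}
So at least one of these equations fails.

Each end of an edge lies between two corners, and we say that it \emph{carries} the pair of their types. If the tail of an edge carries $\{p,q\}$, then its head carries $\{p+1,q+1\}$. A pair is \emph{covered} if it is carried by an end of an edge at a vertex with label of the form $[pp|qs]$, where $q=s$ is allowed. Thus if $\{p,q\}$ is covered, then
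\begin{equation}\label{eq:cover}
2v_p=v_q+v_s\ \text{ for some }s\ne p,\qquad\text{or}\qquad 2v_q=v_p+v_s\ \text{ for some }s\ne q.
\end{equation}

\begin{lemma}\label{lem:cover}
If $v_1+v_2\ne v_3+v_0$, then $\{0,1\}$ and $\{2,3\}$ are covered. If $v_0+v_1\ne v_2+v_3$, then $\{1,2\}$ and $\{3,0\}$ are covered.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. Since (A) fails, every label is $[01|23]$ or has the form $[pp|qs]$. At a vertex $[pp|qs]$, each pair that is carried at all is carried by both an incoming and an outgoing edge. At a vertex $[01|23]$, the pairs $\{0,1\}$ and $\{2,3\}$ are not carried, and the pairs $\{1,2\}$ and $\{3,0\}$ are carried by opposite edges. These two edges are both incoming or both outgoing.

Call an edge a \emph{$p$-edge} if its head carries $\{p,p+1\}$. Suppose that there is no $p$-edge for any $p$. Then the only labels are $[00|22]$ and $[11|33]$, and both occur, so (B) holds. This is a contradiction, so there is a $p$-edge for some $p$.

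By considering a vertex at which $\{0,1\}$ is carried, we see that a $0$-edge exists if and only if a $1$-edge exists. Likewise, a $2$-edge exists if and only if a $3$-edge exists. At the head of a $1$-edge there is an outgoing $2$-edge or an incoming $3$-edge. At the head of a $3$-edge there is an outgoing $0$-edge or an incoming $1$-edge. Hence $p$-edges exist for all four values of $p$. The heads of a $0$-edge and of a $2$-edge show that $\{0,1\}$ and $\{2,3\}$ are covered.
\end{proof}

\subsection{Reduction to five configurations}

\begin{lemma}\label{lem:five}
Up to the three operations above, $v$ is one of the following quadruples. The last column lists all labels with disjoint pairs that satisfy \eqref{eq:vertex}.
\[
\begin{array}{c|c|c|l}
&v&\text{order of }d&\text{labels}\\\hline
\mathrm{I}&(0,d,5d,2d)&6&[01|23],\ [00|12],\ [11|03],\ [22|33]\\
\mathrm{II}&(0,d,2d,5d)&6&[01|23],\ [00|13],\ [11|02],\ [22|33]\\
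\mathrm{III}&(0,d,3d,6d)&7&[00|13],\ [11|23],\ [22|03]\\
\mathrm{IV}&(0,d,3d,7d)&8&[00|13],\ [11|23],\ [22|33]\\
\mathrm{V}&(0,2d,d,4d)&6&[00|13],\ [11|03],\ [22|01],\ [33|01],\ [22|33]
\end{array}
\]
\end{lemma}

\begin{proof}
In each row the labels are found by comparing the ten sums $v_p+v_r$. We show that no other quadruples arise.

\smallskip
\noindent\emph{Case 1: one of the equations \eqref{eq:B} holds.}
We may assume that it is the first, so the second fails. Write $v=(0,d,d+e,-e)$ and put $d'=v_3-v_2=-d-2e$. By Lemma~\ref{lem:cover}, the pair $\{0,1\}$ is covered, and \eqref{eq:cover} gives
\[2d=0,\qquad\text{or}\qquad e=d,\qquad\text{or}\qquad e=-2d.\]
Permuting $v$ cyclically by two places fixes $e$ and interchanges $d$ and $d'$. Since $\{2,3\}$ is also covered, one of the same three alternatives holds with $d'$ in place of $d$.

Suppose that the same alternative holds for $d$ and $d'$. Note that (A) says $d+d'=0$.
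\begin{itemize}
\item If $2d=2d'=0$, then $d=d'$ has order two, and (A) holds.
\item If $e=d=d'$, then $4d=0$, and (B) holds.
\item If $e=-2d=-2d'$, then $d'=3d$ and $4d=0$, and (A) holds.
\end{itemize}
So the alternatives differ. After interchanging $d$ and $d'$ if necessary, three possibilities remain.
\begin{itemize}
\item If $e=-2d$ and $e=d'$, then $5d=0$ and $v=(0,d,4d,2d)$. This is (D), which is excluded.
\item If $e=-2d$ and $2d'=0$, then $6d=0$ and $v=(0,d,5d,2d)$.
\item If $e=d$ and $2d'=0$, then $6d=0$ and $v=(0,d,2d,5d)$.
\end{itemize}
In the last two cases $d$ has order $6$, because the $v_p$ are distinct. These are I and II.

\smallskip
In the remaining cases neither equation in \eqref{eq:B} holds, so all four pairs $\{p,p+1\}$ are covered. Let $M_p$ denote the equation $2v_p=v_{p-1}+v_{p+1}$. The sum of $M_p$ and $M_{p+1}$ gives one of the equations \eqref{eq:B}, while $M_p$ and $M_{p+2}$ together give (C). Hence at most one $M_p$ holds.

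\smallskip
\noindent\emph{Case 2: exactly one $M_p$ holds.}
We may assume that it is $M_0$, and write $v=(0,c,y,-c)$. As $M_1$ and $M_2$ fail, \eqref{eq:cover} for the pair $\{1,2\}$ gives
\[y=3c,\qquad\text{or}\qquad 2y=c,\qquad\text{or}\qquad 2y=2c.\]
The pair $\{2,3\}$ gives one of the same alternatives with $-c$ in place of $c$.

If $y=3c=-3c$, then $2y=0$, which is $M_2$. If $2y=c=-c$, then $v_1=v_3$. If $2y=2c=-2c$, then $y-c$ and $y+c$ both have order two, and again $v_1=v_3$. So the alternatives differ. The third operation replaces $c$ by $-c$, so three possibilities remain.
\begin{itemize}
\item If $y=3c$ and $2y=-c$, then $7c=0$. This is III, with $d=c$.
\item If $y=3c$ and $2y=-2c$, then $8c=0$. This is IV, with $d=c$.
\item If $2y=c$ and $2y=-2c$, then $6y=0$. This is V, with $d=y$.
\end{itemize}
In each case $d$ has the stated order, because the $v_p$ are distinct.

\smallskip
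\noindent\emph{Case 3: no $M_p$ holds.}
By \eqref{eq:cover}, for each $p$ we have
\[2v_p=v_{p+1}+v_{p+2},\qquad\text{or}\qquad 2v_{p+1}=v_p+v_{p-1},\qquad\text{or}\qquad 2v_p=2v_{p+1}.\]
The third alternative holds for at most one $p$: two consecutive values would force a coincidence among the $v_p$, and two opposite values would give (A). We may therefore assume that it fails for $p=0,1,2$. Reversing $v$ if necessary, we may also assume that the first alternative holds for $p=1$, that is, $2v_1=v_2+v_3$.

The second alternative for $p=0$ would now give $v_0=v_2$. The second alternative for $p=2$, added to $2v_1=v_2+v_3$, would give $M_2$. Hence $2v_0=v_1+v_2$ and $2v_2=v_3+v_0$. Taking $v_0=0$ and $v_1=d$, we obtain $v=(0,d,-d,3d)$ and $5d=0$. Then (A) holds, a contradiction.
\end{proof}

\subsection{Excluding the five configurations: concluding the proof}

Every square has one corner of each type. Let $e_p$ be its side running from corner $p-1$ to corner $p$. Let $s_p\in\{1,2,3\}$ be the colour of the neighbouring square across $e_p$ minus the colour of the given square. We use two immediate observations.
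\begin{itemize}
\item[(i)] At the vertex of corner $p$, the two adjacent corners have types $p+s_p$ and $p+s_{p+1}$.
\item[(ii)] For the neighbour across $e_p$, the common side is $e_{p+s_p}$, and the value attached to it is $-s_p$.
\end{itemize}
By (i), the labels in Lemma~\ref{lem:five} allow only the following unordered pairs $\{s_p,s_{p+1}\}$. Here $23$ stands for $\{2,3\}$, and so on.
\[
\begin{array}{c|l|l|l|l}
&\{s_0,s_1\}&\{s_1,s_2\}&\{s_2,s_3\}&\{s_3,s_0\}\\\hline
\mathrm{I}&11,\ 12,\ 23&12,\ 23,\ 33&11,\ 22,\ 23&12,\ 22,\ 33\\
\mathrm{II}&11,\ 13,\ 23&12,\ 13,\ 33&11,\ 23,\ 33&11,\ 12,\ 33\\
\mathrm{III}&13,\ 22&12,\ 33&12,\ 33&11,\ 22,\ 33\\
\mathrm{IV}&13&12,\ 33&11,\ 33&11,\ 22,\ 33\\
\mathrm{V}&11,\ 13,\ 22,\ 33&11,\ 22,\ 23,\ 33&11,\ 23&11,\ 12,\ 22,\ 33
\end{array}
\]
In I, II and V, the pair $\{2,3\}$ is covered by Lemma~\ref{lem:cover}, and the only label at which it is carried is $[22|33]$. In these three configurations there is therefore a square $S$ with $s_2=s_3=1$.

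\smallskip
\noindent\emph{Configuration I.}
For the square $S$, the second column gives $s_1=2$ and the fourth gives $s_0=2$. The first column forbids this.

\smallskip
\noindent\emph{Configuration II.}
No square has $s_1=2$. Indeed, such a square would have $s_0=3$ and $s_2=1$, which force $s_3=3$ and $s_3=1$ respectively.

For the square $S$, the table gives $s_1=3$ and $s_0\in\{1,2\}$. Suppose that $s_0=2$. Then corner $0$ of $S$ is at a vertex $[01|23]$, where the incoming edge $e_0$ carries $\{0,2\}$. The other incoming edge carries $\{1,3\}$. The square with a corner of type $1$ at this vertex therefore has $s_1=2$, a contradiction.

So $s_0=1$, and both ends of $e_0$ have label $[00|13]$. The neighbour $S'$ across $e_0$ has its corners $0$ and $1$ at these two vertices, and has $s_1=3$ by (ii). Hence $S'$ has $s_0=1$ and $s_2=3$, and the last two columns force $s_3=2$. By (ii), the neighbour of $S'$ across $e_3$ has $s_1=2$, a contradiction.

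\smallskip
\noindent\emph{Configuration III.}
By the first three columns, $(s_0,s_1,s_2,s_3)$ is one of $(1,3,3,3)$, $(3,1,2,1)$ and $(2,2,1,2)$. The fourth column requires $s_3=s_0$, so every square has $(2,2,1,2)$. But by (ii), the neighbour across $e_2$ has $s_3=3$, a contradiction.

\smallskip
\noindent\emph{Configuration IV.}
By the first two columns, $(s_0,s_1,s_2)$ is $(1,3,3)$ or $(3,1,2)$. The last two columns require $s_2=s_3=s_0$, a contradiction.

\smallskip
\noindent\emph{Configuration V.}
For the square $S$, the second column gives $s_1=1$, and the first and fourth then give $s_0=1$. So the tail of $e_0$ has label $[00|13]$ and its head has label $[11|03]$. The neighbour across $e_0$ has its corners $0$ and $1$ at these two vertices, and has $s_1=3$ by (ii). It therefore has $s_0=1$ and $s_2=2$. The third column now gives $s_3=3$, which the fourth column forbids.

\smallskip
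Thus no admissible colouring exists when (A)--(D) all fail. This completes the proof of Main Lemma.\qed

\end{document}
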